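# Valued and ordered fields without semi-equational expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernikov and Mennen showed that certain valued fields are not weakly semi-equational, assuming a fixed language and quantifier elimination. We remove both assumptions and weaken the hypothesis on the residue field. In any weakly semi-equational expansion of a nontrivially valued field, every quantifier-free ring formula on the residue field is distal. Consequently, algebraically closed valued fields of positive residue characteristic have no weakly semi-equational expansion. We also show that no semi-equational theory interprets an ordered field, a nontrivially valued field, or a large field that is not separably closed. Finally, weak semi-equations in NIP theories are closed under exchanging the variables.

## 1. Introduction

The following notions are due to Chernikov and Mennen [CM]. Work in a monster model $\mathbb M$ of a complete theory $T$.

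- A formula $\varphi(x,y)$ is a *semi-equation* if there are no $(a_i,b_i)_{i<\omega}$ with $\varphi(a_i,b_j)\iff i\ne j$.
- It is a *weak semi-equation* if there are no $b$ and indiscernible $(a_i)_{i\in\mathbb Q}$ such that $(a_i)_{i\neq0}$ is indiscernible over $b$ and $\varphi(a_i,b)\iff i\neq 0$.
- It is *distal* if both $\varphi$ and $\neg\varphi$ are weak semi-equations.
- $T$ is *(weakly) semi-equational* if every partitioned formula is a Boolean combination of (weak) semi-equations.

Equational theories are semi-equational, and distal theories are weakly semi-equational. Naming parameters preserves (weak) semi-equationality.

### Previous results

The main negative result of [CM] is its Theorem 5.1. A nontrivially valued field in the Denef–Pas language is not weakly semi-equational, provided that it eliminates field quantifiers and its residue field contains a nonconstant totally indiscernible sequence. This gives no information about expansions. For instance, it applies to algebraically closed valued fields of residue characteristic $0$, whose theory has a distal expansion [ACGZ].

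Obstructions that survive expansion are known for two smaller classes of theories.

- A distal theory interprets no infinite field of positive characteristic (Chernikov–Starchenko [CS]).
- A $1$-semi-equational theory interprets no infinite field (Gou–Mirabi–Mittal–Tran–Yang [GMMTY] and, independently, Tong [To], extending [CM, Remark 2.24]).

Neither statement holds for semi-equational theories, because algebraically closed fields are equational. Chernikov and Mennen ask whether some NIP theory has no (weakly) semi-equational expansion (Problem 4.5), and whether $\mathbb R$ and $\mathbb Q_p$ are semi-equational (Problems 3.4 and 5.12). To my knowledge these questions have remained open.

### New results

**Theorem A.** *Let $T$ be a weakly semi-equational theory in which a nontrivially valued field $(K,v)$ is $\emptyset$-definable, and let $k$ be its residue field. Then every quantifier-free ring formula on $k$ is distal in $T^{\rm eq}$. In particular:*

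1. *$k$ contains no nonconstant totally indiscernible sequence;*
2. *$k$ is finite or has characteristic $0$.*

Part (1) is [CM, Theorem 5.1] for an arbitrary language and without quantifier elimination. Part (2) gives an obstruction independent of the language.

**Corollary B.** *A nontrivially valued field whose residue field is infinite of positive characteristic has no weakly semi-equational expansion. A completion of $\mathrm{ACVF}$ has a weakly semi-equational expansion if and only if its residue characteristic is $0$.*

The "if" direction is the distal expansion mentioned above. Since $\mathrm{ACVF}$ is NIP, this answers both forms of Problem 4.5. The examples $\mathrm{ACF}_p$, $\mathbb Q_p$ and $\mathrm{ACVF}_{0,0}$ show that none of the three hypotheses in the first sentence can be dropped.

For semi-equationality we need no hypothesis on the residue field. Recall that a field $K$ is *large* if it is existentially closed in $K((t))$.

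**Theorem C.** *No semi-equational theory interprets, even with parameters,*

1. *a nontrivially valued field,*
2. *an ordered field, or*
3. *a large field that is not separably closed.*

Thus $\mathbb R$ and $\mathbb Q_p$ are not semi-equational, and neither is any expansion of them. Two classifications follow.

- A large field has a semi-equational expansion if and only if it is separably closed. Here we use that separably closed fields are equational [MZ].
- An o-minimal expansion of an ordered group has a semi-equational expansion if and only if it is linear. Linear ones are semi-equational [CM, Proposition 3.2], and the others define an ordered field [PS].

The proof of Theorem A also answers [CM, Problem 2.5] for NIP theories.

**Theorem D.** *In an NIP theory, $\varphi(x,y)$ is a weak semi-equation if and only if $\varphi^*(y,x):=\varphi(x,y)$ is one.*

### Results used

Besides standard facts on indiscernibles, NIP and amenable groups, the proofs use the following.

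**(F1)** [CM, Propositions 2.3 and 2.10] Equations in Srour's sense, such as polynomial equations over a field, are weak semi-equations. Weak semi-equations are closed under $\wedge$ and $\vee$. Semi-equational theories are weakly semi-equational, and the latter are NIP.

**(F2)** [CM, Theorem 4.8] Let $T$ be NIP and $\varphi(x,y)$ a weak semi-equation. There are a formula $\theta(y;x_1,\dots,x_l)$ and a number $N$ with the following property. For every $b$ and every finite $S\subseteq\mathbb M^x$ with $|S|\ge2$, some conjunction of at most $N$ instances of $\theta$ with parameters from $S$ holds of $b$ and implies $\varphi(a,y)$ for all $a\in S$ with $\varphi(a,b)$.

**(F3)** [HW] For a family of finite VC-dimension and $\varepsilon>0$, there is $s$ such that, for every finitely supported probability measure, some set of at most $s$ points meets every member of measure at least $\varepsilon$.

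**(F4)** [KSW, §4] An infinite NIP field of characteristic $p$ contains $\mathbb F_p^{\rm alg}$ and has no finite separable extension of degree divisible by $p$.

**(F5)** [P] Finite extensions of large fields are large.

## 2. Weak semi-equations and couplings

In this section $T$ is NIP. A *definable family* is a collection of sets, each defined by an instance of one of finitely many fixed formulas.

A *coupling* is a finitely supported probability measure $\lambda$ on $\mathbb M^x\times\mathbb M^y$. We always write $\mu,\nu$ for its marginals. It is *$(\mathcal A,\mathcal B,\delta)$-independent* if
$$|\lambda(A\times B)-\mu(A)\nu(B)|\le\delta\qquad(A\in\mathcal A,\ B\in\mathcal B).$$

**Theorem 2.1.** *The following are equivalent.*

(i) *$\varphi(x,y)$ is a weak semi-equation.*

(ii) *For every $\varepsilon>0$ there are definable families $\mathcal A,\mathcal B$ and $\delta>0$ such that every $(\mathcal A,\mathcal B,\delta)$-independent coupling satisfies*
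$$\lambda(\varphi)\ge(\mu\otimes\nu)(\varphi)-\varepsilon .$$

Condition (ii) is symmetric in $x$ and $y$, so this implies Theorem D.

*Proof of (i)⇒(ii).* We use a one-sided form of the $\varepsilon$-net argument of [CS]. We may assume $|\mathbb M^x|\ge2$. Take $\theta,l,N$ from (F2), and let $\mathcal C$ be the family of sets defined by conjunctions of at most $N$ instances of $\theta$. For $C\in\mathcal C$ put
$$A_C=\{a:\varphi(a,b)\text{ for all }b\in C\}.$$
The sets $\varphi(\mathbb M,b)\setminus A_C$ form a definable family, so they have finite VC-dimension. Let $s\ge2$ be given by (F3) for this family and $\varepsilon/2$, and put $L=2^{s^l}$. Let $\mathcal A$ consist of the intersections of at most $L$ sets $A_C$, and $\mathcal B$ of the intersections of at most $L$ members of $\mathcal C$. Put $\delta=2^{-L}\varepsilon/2$.

Given an $(\mathcal A,\mathcal B,\delta)$-independent $\lambda$, choose $S$ as in (F3) for $\mu$, with $2\le|S|\le s$. Let $U$ be the union of the rectangles $A_C\times C$ over those $C\in\mathcal C$ whose parameters come from $S$. There are at most $L$ such rectangles, and $U\subseteq\varphi$.

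For each $b$, (F2) gives such a $C\ni b$ for which $\varphi(\mathbb M,b)\setminus A_C$ misses $S$. This set has $\mu$-measure less than $\varepsilon/2$. Therefore $(\mu\otimes\nu)(U)\ge(\mu\otimes\nu)(\varphi)-\varepsilon/2$. By inclusion–exclusion, $\lambda(U)\ge(\mu\otimes\nu)(U)-2^L\delta$. This proves (ii). ∎

The converse needs three lemmas. For a $c$-indiscernible sequence $I$, let $\operatorname{EM}(I/c)$ be the set of formulas $\theta(x_1,\dots,x_n,z)$, $n\ge0$, such that $\theta(\cdot,c)$ holds on increasing tuples from $I$. Using this notation includes the assertion that $I$ is $c$-indiscernible. If $I$ is indexed by $\mathbb Q$, let $I^\circ$ be $I$ without its term of index $0$.

Suppose that $\varphi$ is not a weak semi-equation, and fix a witness $(I_*,b_*)$. Put
$$\Pi_0=\operatorname{EM}(I_*/\emptyset),\qquad \Sigma=\operatorname{EM}(I_*^\circ/b_*).$$
The first lemma is a single-formula analogue of Simon's base change results for distality [S].

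**Lemma 2.2.** *Let $c$ be a finite tuple, and let $I=(a_i)_{i\in\mathbb Q}$ be $c$-indiscernible with $\operatorname{EM}(I/\emptyset)=\Pi_0$. Then there is $b$ such that $I^\circ$ is $cb$-indiscernible and $\varphi(a_i,b)\iff i\ne0$.*

*Proof.* Let $\Pi=\operatorname{EM}(I/c)$. Suppose there is no such $b$. By homogeneity, there is none for any $\mathbb Q$-indexed sequence of EM-type $\Pi$ over $c$. We construct $\mathbb Q$-indexed blocks $J_\alpha$, for $\alpha<|T|^+$, such that:

- the concatenation of the $J_\alpha$ has EM-type $\Pi_0$;
- the concatenation of the $J_\alpha^\circ$ has EM-type $\Pi$ over $c$;
- no $J_\alpha$ is $c$-indiscernible.

At a given stage, let $C$ and $C'$ be the two concatenations built so far. There is an infinite sequence $L$ with
$$\operatorname{EM}(C+L/\emptyset)=\Pi_0,\qquad \operatorname{EM}(C'+L/c)=\Pi .$$
At the first stage take $L=I$. At later stages use compactness, since $C'$ is cofinal in $C$ and has no last term. By compactness there is also $b$ with $\operatorname{EM}(C+L/b)=\Sigma$.

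By Ramsey's theorem and compactness, choose a $Ccb$-indiscernible sequence $J^\circ$, indexed by $\mathbb Q\setminus\{0\}$, that satisfies every formula over $Ccb$ true on all increasing tuples from $L$. Then
$$\operatorname{EM}(C+J^\circ/b)=\Sigma,\qquad \operatorname{EM}(C'+J^\circ/c)=\Pi.$$
Comparing finite pieces with $(I_*,b_*)$ and using compactness, we can insert a term $a$ at index $0$ so that $\neg\varphi(a,b)$ holds and the resulting block $J$ satisfies $\operatorname{EM}(C+J/\emptyset)=\Pi_0$. If $J$ were $c$-indiscernible, it would have EM-type $\Pi$ over $c$, and $b$ would contradict our supposition. So $J$ can be the next block.

Each block contains an increasing tuple on which some formula of $\Pi$ fails. The same formula $\theta$ fails in infinitely many blocks. From these blocks choose alternately a tuple on which $\theta(\cdot,c)$ fails and an increasing tuple from $J_\alpha^\circ$, on which it holds. The chosen tuples form an indiscernible sequence, contradicting NIP. ∎

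An *$n$-grid* is an array $(a_{ij},b_{ij})_{i,j\in[n]}$ such that:

- the $a_{ij}$, in the lexicographic order of $(i,j)$, form a subsequence of an infinite indiscernible sequence;
- the $b_{ij}$, in the lexicographic order of $(j,i)$, do too.

Its coupling is the law of $(a_{ij},b_{ij})$ for uniformly random $(i,j)$.

**Lemma 2.3.** *Given definable families $\mathcal A,\mathcal B$ and $\delta>0$, for all sufficiently large $n$ the coupling of every $n$-grid is $(\mathcal A,\mathcal B,\delta)$-independent.*

*Proof.* By NIP there is $l$ such that membership in a set of $\mathcal A$ or $\mathcal B$ changes at most $l$ times along any infinite indiscernible sequence. Hence $\{(i,j):a_{ij}\in A\}$ differs from a union of rows in at most $ln$ places. Likewise $\{(i,j):b_{ij}\in B\}$ differs from a union of columns in at most $ln$ places. A union of rows and a union of columns are independent events. So the discrepancy is at most $4l/n$. ∎

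**Lemma 2.4.** *If $\varphi$ is not a weak semi-equation, there is $r$ such that for every $n$ there is an $n$-grid whose coupling satisfies*
$$\lambda(\varphi)=0,\qquad(\mu\otimes\nu)(\varphi)\ge1-r/n^2 .$$

*Proof.* We define EM-types $\Pi_m$ over $m$-tuples from $\mathbb M^y$, starting with $\Pi_0$. Given $\Pi_m$, take $(I,c)$ realizing it, take $b$ from Lemma 2.2, and put $\Pi_{m+1}=\operatorname{EM}(I^\circ/cb)$.

Fix $(a_i)_{i\in\mathbb Q}$ of EM-type $\Pi_0$. Let $s_1,s_2,\dots$ be any distinct rationals, and put $Q_m=\mathbb Q\setminus\{s_1,\dots,s_m\}$. The pointed order $(Q_{m-1},s_m)$ is isomorphic to $(\mathbb Q,0)$. By homogeneity we can therefore choose $b_1,b_2,\dots$ successively so that
$$\operatorname{EM}\big((a_i)_{i\in Q_m}/b_1\dots b_m\big)=\Pi_m,\qquad \neg\varphi(a_{s_m},b_m),\qquad \varphi(a_i,b_m)\quad(i\in Q_m).$$
The type of $(b_m)_{m\ge1}$ is determined by the $\Pi_m$. In particular, it does not depend on the choice of the $s_m$.

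Let $\pi$ be a permutation of $[N]$. We claim that there is an indiscernible sequence $(b'_j)_{j\ge1}$ with
$$\neg\varphi(a_{\pi(j)},b'_j)\quad\text{and}\quad\varphi(a_i,b'_j)\qquad(j\le N,\ i\in\mathbb Q\setminus\mathbb Z).\tag{1}$$
By compactness it suffices to obtain $\Delta$-indiscernibility for a given finite set $\Delta$ of formulas. Ramsey's theorem gives $m_1<m_2<\cdots$ such that $(b_{m_j})_j$ is $\Delta$-indiscernible, and the same indices work for every choice of the $s_m$. Choose the $s_m$ to be distinct integers with $s_{m_j}=\pi(j)$ for $j\le N$. This proves the claim.

There is a non-integer between any two integers. So (1) and NIP give a bound $r$, depending only on $\varphi$, on the number of $i\in[N]$ with $\neg\varphi(a_i,b_j')$, for each $j\le N$. Take $N=n^2$ and $\pi((j-1)n+i)=(i-1)n+j$. Then $a_{ij}=a_{(i-1)n+j}$ and $b_{ij}=b'_{(j-1)n+i}$ form the required grid. ∎

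Lemmas 2.3 and 2.4 show that (ii) fails whenever (i) does. This completes the proofs of Theorem 2.1 and Theorem D.

## 3. Symmetries of point–hyperplane incidence

Let $R$ be a commutative ring, $H\le R^\times$ a subgroup, and $d\ge0$. Put $X=Y=R^d\times R$ and
$$f_d\big((u,p),(s,q)\big)=p+q-u\cdot s .$$
Let $G=G(R,H,d)$ be generated by the following pairs of affine bijections, where $\alpha,\beta\in R^d$, $c\in R$ and $h,h'\in H$.

| | image of $(u,p)\in X$ | image of $(s,q)\in Y$ |
|---|---|---|
| (G1) | $(u+\alpha,\ p)$ | $(s,\ q+\alpha\cdot s)$ |
| (G2) | $(u,\ p+\beta\cdot u)$ | $(s+\beta,\ q)$ |
| (G3) | $(u,\ p+c)$ | $(s,\ q-c)$ |
| (G4) | $(hu,\ hh'p)$ | $(h's,\ hh'q)$ |

The maps (G1)–(G3) preserve $f_d$. They generate a nilpotent group, in which the maps (G3) are central and include all commutators. The maps (G4) normalize this group, commute with each other, and multiply $f_d$ by $hh'$. So $G$ is solvable, and hence amenable as a discrete group.

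The maps (G1)–(G3) move any pair with $f_d=t$ to $((0,0),(0,t))$. Hence, for each $\rho\in R^\times$, the set
$$Z_\rho=\{(x,y):f_d(x,y)\in\rho H\}$$
is a single $G$-orbit.

## 4. Proof of Theorem A

**Proposition 4.1.** *Let $T$ be NIP, and let $(K,v)$ be a $\emptyset$-definable nontrivially valued field with residue field $k$. Suppose that the formula $f_d(x,y)\neq0$ on $k$ is not a weak semi-equation in $T^{\rm eq}$. Then the formula*
$$\psi(x_1x_2;y_1y_2):\qquad v(f_d(x_1,y_1))<v(f_d(x_2,y_2))$$
*on $K$ is not a Boolean combination of weak semi-equations.*

The idea is that, after averaging over $G$, each weak semi-equation becomes almost a bounded submartingale along a certain random walk. The truth value of $\psi$ changes too often along this walk.

*Proof.* Let $\mathcal O$ be the valuation ring and $\Gamma$ the value group. Write $f=f_d$, $X=Y=K^{d+1}$ and $G=G(K,\mathcal O^\times,d)$. For $e_i=(x_i,y_i)$, abbreviate $\varphi(x_1x_2;y_1y_2)$ to $\varphi(e_1,e_2)$. We identify formulas with their indicator functions.

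Suppose $\psi$ is such a Boolean combination. A Boolean function is a multilinear polynomial in its arguments, and weak semi-equations are closed under conjunction. So
$$\psi=\sum_{j=1}^m c_j\varphi_j$$
for some real numbers $c_j$ and weak semi-equations $\varphi_j$. Put $C=\sum_j|c_j|$.

**Step 1: averaging.** Fix a right-invariant mean $\mathsf M$ on the bounded functions on $G\times G$. For $\gamma=(\gamma_1,\gamma_2)\in\Gamma^2$, choose $e_i$ with $v(f(e_i))=\gamma_i$, and put
$$P_j(\gamma)=\mathsf M\big[(g_1,g_2)\mapsto\varphi_j(g_1e_1,g_2e_2)\big]\in[0,1].$$
Each set $\{v(f)=\gamma_i\}$ is a $G$-orbit, so this does not depend on the choice of $e_1,e_2$. Moreover,
$$\sum_jc_jP_j(\gamma)=\chi(\gamma):=\mathbf 1[\gamma_1<\gamma_2].\tag{2}$$

**Step 2: the increments.** We claim that for each $\varepsilon>0$ there is a finitely supported random element $\xi\in\Gamma_{>0}$ such that, for all $j$ and $\gamma$,
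$$\mathbb E\,P_j(\gamma_1+\xi,\gamma_2)\ge P_j(\gamma)-\varepsilon,\qquad \mathbb E\,P_j(\gamma_1,\gamma_2+\xi)\ge P_j(\gamma)-\varepsilon.\tag{3}$$

Choose $\mathcal A,\mathcal B,\delta$ satisfying Theorem 2.1(ii) for all the $\varphi_j$, with error $\varepsilon/2$. Let $\mathcal A'$ consist of the sets
$$\{x\in X:(gx,x')\in A\}\quad\text{and}\quad\{x\in X:(x',gx)\in A\},$$
where $A\in\mathcal A$, $x'\in X$, and $g$ is an affine bijection of $X$. Define $\mathcal B'$ from $\mathcal B$ in the same way. These are definable families.

Apply Lemma 2.4 in $T^{\rm eq}$ to the formula $f\ne0$ on $k$. Every infinite indiscernible sequence in $k^{d+1}$ lifts to an indiscernible sequence in $\mathcal O^{d+1}$. Indeed, take arbitrary lifts, extract an indiscernible sequence of the same order type, and apply an automorphism to restore the residues. Lifting the two sequences separately gives an $n$-grid in $\mathcal O^{d+1}\times\mathcal O^{d+1}$. For large $n$, Lemmas 2.3 and 2.4 show that its coupling $\lambda$ has these properties:

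- it is $(\mathcal A',\mathcal B',\delta)$-independent;
- $v(f)>0$ on its support;
- $(\mu\otimes\nu)(v(f)=0)\ge1-\varepsilon/2$.

Translating all the $a_{ij}$ by $(0,t)$, with $v(t)>0$, preserves these properties and adds $t$ to $f$. The maximal ideal is infinite, so we may also assume $f\ne0$ on the support of $\lambda$. Let $\xi=v(f(e))$, where $e$ has law $\lambda$.

Fix $\gamma$. Let $g_0$ be the map given by the formulas (G4) with $v(h)=\gamma_1$ and $h'=1$; it need not belong to $G$. Fix $e_2$ with $v(f(e_2))=\gamma_2$. For all $g_1,g_2\in G$, the image of $\lambda$ under $e\mapsto(g_1g_0e,\,g_2e_2)$ is an $(\mathcal A,\mathcal B,\delta)$-independent coupling on $X^2\times Y^2$. The product of its marginals is the image of $\mu\otimes\nu$. Hence
$$\mathbb E_{e\sim\lambda}\,\varphi_j(g_1g_0e,g_2e_2)\ \ge\ \mathbb E_{e\sim\mu\otimes\nu}\,\varphi_j(g_1g_0e,g_2e_2)-\varepsilon/2 .$$
Both expectations are finite sums, so they commute with $\mathsf M$. Applying $\mathsf M$ gives
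$$\mathbb E\,P_j(\gamma_1+\xi,\gamma_2)\ge(1-\varepsilon/2)P_j(\gamma)-\varepsilon/2\ge P_j(\gamma)-\varepsilon .$$
The second inequality in (3) follows in the same way, with the same $\lambda$.

**Step 3: a random walk.** Choose an integer $r>96C$. Put $N=2^r$, and take $\xi$ from Step 2 for $\varepsilon=1/N$. Let $(W_t)$ be the random walk on $\Gamma^2$ starting at $(0,0)$ whose independent steps are $(\xi,0)$ or $(0,\xi)$, each with probability $1/2$, with a fresh copy of $\xi$ each time. Let $V$ be the number of $t<N$ with $\chi(W_{t+1})\ne\chi(W_t)$.

For a function $P$ on $\Gamma^2$, put $\Delta P(\gamma)=\mathbb E\,P(\gamma+W_1)-P(\gamma)$. By (3), $\Delta P_j\ge-\varepsilon$, and so $|\Delta P_j|\le\Delta P_j+2\varepsilon$. Since $\chi$ takes only the values $0$ and $1$, the probability that a step from $\gamma$ changes $\chi$ is $|\Delta\chi(\gamma)|$. By (2) and telescoping,
$$\mathbb E V=\sum_{t<N}\mathbb E|\Delta\chi(W_t)|\le\sum_j|c_j|\big(\mathbb E P_j(W_N)-P_j(W_0)+2N\varepsilon\big)\le3C.\tag{4}$$

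Let $S_t$ be the second coordinate of $W_t$ minus the first, so that $\chi(W_t)=\mathbf 1[S_t>0]$. The steps of $(S_t)$ are independent, identically distributed, symmetric and nonzero. For $t\ge1$, conditioning on everything except the sign of the last step gives $\mathbb P(S_t=0)\le1/2$. By symmetry, $\mathbb P(S_t>0)\ge1/4$.

The variable $S'=S_t-S_{2t}$ is an independent copy of $S_t$. Therefore
$$\mathbb P(S_t>0\ge S_{2t})=\mathbb P(0<S_t\le S')\ge\tfrac12\,\mathbb P(S_t>0)^2\ge\tfrac1{32}.$$
So $\chi$ changes between times $t$ and $2t$ with probability at least $1/32$. Summing over $t=1,2,4,\dots,2^{r-1}$ gives $\mathbb EV\ge r/32>3C$, contradicting (4). ∎

*Proof of Theorem A.* By (F1), $T$ is NIP. By Proposition 4.1, the formula $f_d\ne0$ on $k$ is a weak semi-equation for every $d$.

Any integer polynomial $Q(x,y)$ is a finite sum of products of a polynomial in $x$ and a polynomial in $y$. It therefore equals $f_d(\alpha(x),\beta(y))$ for some $d$ and polynomial maps $\alpha,\beta$. Substituting $\emptyset$-definable maps for $x$ and $y$ preserves weak semi-equations, so $Q\ne0$ is one. So is $Q=0$, by (F1). Closure under $\wedge$ and $\vee$ now shows that every quantifier-free ring formula on $k$ is distal.

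(1) A nonconstant totally indiscernible sequence $(a_i)_{i\in\mathbb Q}$ in $k$, with $b=a_0$, would witness that $x\ne y$ is not a weak semi-equation.

(2) Suppose $k$ is infinite of positive characteristic. By (F4), it contains arbitrarily large finite fields $F$. As in [CS], we use point–line incidence. Let $\lambda$ be uniform on the $|F|^3$ solutions of $f_1=0$ in $F^2\times F^2$. Its marginals are uniform.

For $A\subseteq F^2$ and uniformly random $y\in F^2$, let $n_A(y)$ be the number of $x\in A$ with $f_1(x,y)=0$. Each of these events has probability $1/|F|$, and two distinct ones hold together with probability at most $1/|F|^2$. Hence $\operatorname{Var}(n_A)\le|A|/|F|\le|F|$. For all $B\subseteq F^2$ we get
$$|\lambda(A\times B)-\mu(A)\nu(B)|=|F|^{-1}\,|\operatorname{Cov}(\mathbf 1_B,n_A)|\le|F|^{-1/2}.$$
But $\lambda(f_1\ne0)=0$, while $(\mu\otimes\nu)(f_1\ne0)=1-1/|F|$. By Theorem 2.1, $f_1\ne0$ is not a weak semi-equation, a contradiction. ∎

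## 5. Proof of Theorem C

A *co-matching of size $N$* in a relation $E$ is a sequence $(a_i,b_i)_{i\in[N]}$ with $(a_i,b_j)\in E\iff i\ne j$. By compactness, a semi-equation has co-matchings of bounded size only.

Let $R$ be a commutative ring. Call a subgroup $H\le R^\times$ *thick* if for every finite $C\subseteq R$ there is $\tau\in H$ with $\tau+C\subseteq H$. We prove a combinatorial statement with no definability assumption.

**Theorem 5.1.** *Let $H$ be a proper thick subgroup of $R^\times$. The relation $p+q-us\in H$ between $(u,p)\in R^2$ and $(s,q)\in R^2$ is not a finite Boolean combination of relations with co-matchings of bounded size.*

For $R=\mathbb Q$ and $H=\mathbb Q_{>0}$, this is the relation "the point lies above the line".

Passing to a countable elementary substructure of $(R,H)$, we may assume that $R$ is countable. Use the notation of Section 3 with $d=1$ and $f=f_1$. Then $G$ is countable.

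A statement holds *for all large $\tau$* if, for some finite $C$, it holds for every $\tau\in H$ with $\tau+C\subseteq H$. By thickness, finitely many such statements can always be satisfied together. Note that
$$\text{for } w\in R^\times\text{ and }c\in R,\qquad\tau w+c\in wH\ \text{ for all large }\tau.\tag{5}$$

### Invariant random relations

We use invariant measures in the manner of Furstenberg's correspondence principle. Fix $\rho,\sigma\in R^\times$. An *invariant random subset* $E$ of $Z_\rho$ is one whose law is a $G$-invariant Borel probability measure on $2^{Z_\rho}$. Its *density* is $\mathbb P(e\in E)$, which does not depend on $e\in Z_\rho$.

Fix such an $E$, and let $I(x,y)\in L^2$ be the indicator of the event $(x,y)\in E$. The group acts unitarily on $L^2$, with $gI(x,y)=I(gx,gy)$.

For $(x,y)\in Z_\rho$, let $D_x$ be the conditional expectation of $I(x,y)$ with respect to the events invariant under the stabilizer $G_x$. It does not depend on $y$, because $G_x$ is transitive on $\{y:(x,y)\in Z_\rho\}$. Define $D'_y$ symmetrically.

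**Lemma 5.2.** *Let $X_0\subseteq X$ be finite, $w\in R^\times$ and $\varepsilon>0$. There is a finitely supported random triple $(s,q_1,q_2)\in wH\times R\times R$ with the following property. For all large $\tau$ and every $x\in X_0$, the random element $b=(\tau s,\ \tau q_1+q_2)\in Y$ always satisfies $(x,b)\in Z_\rho$, and*
$$\|\mathbb E_b\,I(x,b)-D_x\|_2\le\varepsilon.$$

*Proof.* Put $\eta=\varepsilon/3$. For $x=(u,p)$, $s\in R$ and $t\in\rho H$, write
$$I_x(s,t)=I\big(x,(s,\,t-p+us)\big),$$
so that $t$ is the value of $f$. The stabilizer of $0=(0,0)\in X$ is generated by (G2) and (G4). A product of (G1) and (G3) carries $0$ to $x$ and each $I_0(s,t)$ to $I_x(s,t)$. Thus $G_x$ permutes the vectors $I_x(s,t)$ by exactly the maps
$$(s,t)\mapsto(h's+\beta,\ ht)\qquad(h,h'\in H,\ \beta\in R).\tag{6}$$

*Averaging over $t$.* Let $J_x(s)$ be the vector of least norm in the closed convex hull of $\{I_x(s,t):t\in\rho H\}$. The symmetry (6) carries $J_x(s)$ to $J_x(h's+\beta)$. Approximate $J_0(0)$ by a finite convex combination and apply the symmetries. This gives a finitely supported probability measure $\pi$ on $H$ with
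$$\Big\|\sum_h\pi(h)I_x(s,ht)-J_x(s)\Big\|_2\le\eta\qquad\text{for all }x,s,t.\tag{7}$$

*Averaging over $s$.* Call a subset of $R$ *spread* if all differences of its distinct elements lie in $H\cup-H$. By (6), there are constants $\kappa,\kappa_0\in[0,1]$ such that $\|J_x(s)\|_2^2=\kappa_0$ for all $s$, and $\langle J_x(s),J_x(s')\rangle=\kappa$ whenever $s-s'\in H\cup-H$.

By thickness and countability there is a spread sequence of distinct elements $\tau_1,\tau_2,\dots$ such that, for every $s\in R$, we have $\tau_i-s\in H$ for all but finitely many $i$. The averages $A_n=\frac1n\sum_{i\le n}J_x(\tau_i)$ satisfy
$$\langle A_n,A_m\rangle=\kappa+\frac{\kappa_0-\kappa}{\max(n,m)}.$$
So they converge to a vector $D$ with $\|D\|_2^2=\kappa$ and $\langle D,J_x(s)\rangle=\kappa$ for all $s$. For every nonempty finite spread set $S$, it follows that
$$\Big\|\frac1{|S|}\sum_{s\in S}J_x(s)-D\Big\|_2^2=\frac{\kappa_0-\kappa}{|S|}\le\frac1{|S|}.\tag{8}$$
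The symmetries (6) preserve spread sets, so (8) shows that $D$ is $G_x$-invariant. Also, $D$ lies in the closed convex hull of the $I_x(s,t)$, all of which have conditional expectation $D_x$. Hence $D=D_x$.

*Choice of the triple.* Take a finite spread set $S$ with $|S|\ge\eta^{-2}$. By (5), we can translate it so that $S\subseteq wH$. Let $s$ be uniform on $S$.

For $x=(u,p)\in X_0$ and $s\in S$, put $z_{x,s}=(-us,p)\in R^2$. The group of maps $z\mapsto hz+z'$ of $R^2$, with $h\in H$ and $z'\in R^2$, is amenable. Choose a finite subset $F$ of this group whose uniform measure changes by at most $\eta$ in $\ell^1$ under left multiplication by each of the maps
$$z\mapsto h(z+z_{x,s})-z_{x,s}\qquad(x\in X_0,\ s\in S,\ h\in\operatorname{supp}\pi).$$
Let $(q_1,q_2)=g(\theta\rho,0)$, where $g$ is uniform on $F$ and independent of $s$. Here $\theta\in H$ is chosen by (5) so that $q_1-us\in\rho H$ for all $g\in F$, $s\in S$ and $(u,p)\in X_0$.

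Fix $x\in X_0$ and condition on $s$. For all large $\tau$, (5) shows that
$$t:=f(x,b)=\tau(q_1-us)+(q_2+p)$$
always lies in $\rho H$. It is a linear function of $(q_1,q_2)+z_{x,s}$. By the choice of $F$, the laws of $t$ and $ht$ therefore differ by at most $\eta$ in $\ell^1$, for each $h\in\operatorname{supp}\pi$. With (7), this gives
$$\|\mathbb E_t\,I_x(\tau s,t)-J_x(\tau s)\|_2\le2\eta .$$
Now average over $s$ and apply (8) to the spread set $\tau S$. ∎

For $(a,b)\in X\times Y$, put
$$E_{a,b}=\{(x,y)\in E:\ (a,y)\in E\text{ and }(x,b)\in E\}.$$

**Lemma 5.3.** *Suppose $E$ has positive density. There is $\delta>0$ such that, for every finite $Z\subseteq Z_\rho$, there is a finitely supported random pair $(a,b)\in Z_\sigma$, independent of $E$, with $\mathbb P(e\in E_{a,b})\ge\delta$ for all $e\in Z$.*

*Proof.* Put $2\delta=\mathbb E[I(x,y)D_xD'_y]$. By transitivity, this does not depend on $(x,y)\in Z_\rho$. It is positive, because the conditional probability of an event is almost surely positive on that event.

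Apply Lemma 5.2 to the first coordinates of $Z$, with $w=1$ and $\varepsilon=\delta/2$. This gives $b=(\tau s,\tau q_1+q_2)$ with $s\in H$. Both $f$ and $G$ are symmetric under exchanging $X$ and $Y$. So we can also apply the lemma to the second coordinates of $Z$, with $w=-\sigma$ and the same $\varepsilon$. This gives $a=(\tau'u,\tau'p_1+p_2)$ with $u\in-\sigma H$. Take the two triples and $E$ to be independent. We have
$$f(a,b)=\tau'(p_1-\tau us)+(\tau q_1+p_2+q_2).$$
Using (5), first fix a large $\tau$ so that $p_1-\tau us$ always lies in $\sigma H$. Then fix a large $\tau'$ so that $f(a,b)$ always lies in $\sigma H$.

All the functions involved take values in $[0,1]$. So for $(x,y)\in Z$,
$$\mathbb P\big((x,y)\in E_{a,b}\big)=\mathbb E\big[I(x,y)\cdot\mathbb E_bI(x,b)\cdot\mathbb E_aI(a,y)\big]\ge2\delta-2\varepsilon=\delta.\qquad∎$$

An *$n$-configuration* in a set $E\subseteq Z_\rho$ is a sequence $(a_i,b_i)_{0\le i\le n}$ such that:

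- $(a_i,b_j)\in E$ whenever $i\ne j$ or $i=j=0$;
- $(a_i,b_i)\in Z_\sigma$ for $1\le i\le n$.

**Proposition 5.4.** *For every $n\ge0$, every invariant random subset of $Z_\rho$ of positive density has an $n$-configuration with positive probability.*

*Proof.* A $0$-configuration is just an element of the set. Assume the statement for $n$. Suppose that $E$ has positive density and almost surely has no $(n+1)$-configuration.

If $(a,b)\in Z_\sigma$, appending $(a,b)$ to an $n$-configuration in $E_{a,b}$ gives an $(n+1)$-configuration in $E$. Indeed, $(a_i,b_0)\in E_{a,b}$ gives $(a_i,b)\in E$, and $(a_0,b_j)\in E_{a,b}$ gives $(a,b_j)\in E$. So $E_{a,b}$ almost surely has no $n$-configuration.

Fix $e_0\in Z_\rho$ and a left Følner sequence $(F_l)$ in $G$. Apply Lemma 5.3 to $Z=F_l^{-1}e_0$. Let $E_l=gE_{a,b}$, where $g$ is uniform on $F_l$ and independent of everything else. Then $\mathbb P(e_0\in E_l)\ge\delta$, with $\delta$ independent of $l$.

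A weak limit point of the laws of the $E_l$ is $G$-invariant and has density at least $\delta$. The sets with no $n$-configuration form a closed $G$-invariant subset of $2^{Z_\rho}$, so the limit law is concentrated on them. This contradicts the induction hypothesis. ∎

*Proof of Theorem 5.1.* Suppose that $\{f\in H\}$ is a Boolean combination of relations $E^1,\dots,E^m$, none of which has a co-matching of size $N$. Colour each $e\in X\times Y$ by the set $\omega_0(e)=\{i:e\in E^i\}$. There is a set $\mathcal W$ of colours such that $f(e)\in H\iff\omega_0(e)\in\mathcal W$.

Let $\Omega$ be the closure of the $G$-orbit of $\omega_0$ in the compact space of colourings. Every $\omega\in\Omega$ has these two properties:

- no relation $\{e:i\in\omega(e)\}$ has a co-matching of size $N$;
- $f(e)\in H\iff\omega(e)\in\mathcal W$.

By amenability, $\Omega$ carries a $G$-invariant probability measure. Call a colour $J$ *essential* if $\mathbb P(\omega(e)=J)>0$ for some $e$ with $f(e)\in R^\times$. By countability, almost surely every $e$ with $f(e)\in R^\times$ has an essential colour.

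Choose an essential colour $J$ that is maximal under inclusion, and let $\rho=f(e)$ for a witnessing $e$. Since $H$ is proper, we can choose $\sigma\in R^\times$ so that exactly one of $\rho,\sigma$ lies in $H$. Then no element of $Z_\sigma$ has colour $J$.

The set $\{e\in Z_\rho:\omega(e)=J\}$ is an invariant random set of positive density. By Proposition 5.4, for some $\omega$ it has an $mN$-configuration in which all the colours $\omega(a_i,b_i)$ are essential. For $i\ge1$ these colours differ from $J$. By maximality, each of them omits an element of $J$. So some $l\in J$ is omitted for at least $N$ indices $i$.

All pairs $(a_i,b_j)$ with $i\ne j$ have colour $J$, which contains $l$. These $N$ indices therefore give a co-matching of size $N$ in $\{e:l\in\omega(e)\}$, a contradiction. ∎

*Proof of Theorem C.* Let $T$ be semi-equational. Then $T$ interprets no pair $(R,H)$ as in Theorem 5.1. Otherwise, write the formula defining $p+q-us\in H$ as a Boolean combination of semi-equations, fix the parameters, and choose one representative for each element of $R$. The resulting relations have co-matchings of bounded size, contradicting Theorem 5.1. It remains to find such a pair in each case.

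(1) For a nontrivially valued field $(K,v)$, take $R=K\times K$ and
$$H=\{(h_1,h_2)\in(K^\times)^2:\ v(h_1)=v(h_2)\}.$$
This subgroup is proper. Given a finite $C\subseteq R$, choose $t\in K^\times$ whose valuation is smaller than that of every coordinate of every element of $C$. Then $(t,t)\in H$ and $(t,t)+C\subseteq H$.

(2) For an ordered field $K$, take $R=K$ and $H=K_{>0}$.

(3) Let $K$ be large and not separably closed. Choose a finite Galois extension $K'/K$ whose degree is divisible by a prime $\ell$. Since $T$ is NIP and $K$ is infinite, (F4) gives $\ell\ne\operatorname{char}K$. Enlarge $K'$ to contain the $\ell$-th roots of unity, and let $L$ be the fixed field of an element of order $\ell$ in $\operatorname{Gal}(K'/K)$.

These roots of unity have degree less than $\ell$ over $L$, so they lie in $L$. By Kummer theory, $H=(L^\times)^\ell$ is a proper subgroup of $L^\times$. For every $c\in L$, the element $t^{-\ell}+c=t^{-\ell}(1+ct^\ell)$ is a nonzero $\ell$-th power in $L((t))$, by Hensel's lemma. By (F5), $L$ is existentially closed in $L((t))$, so $H$ is thick. Take $R=L$, which is interpretable in $K$. ∎
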